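\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\OB}{OB}

\begin{document}

\title{A Radial Cutoff and the Acu--Avdek Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Acu and Avdek: the link of an isolated homogeneous singularity of degree $k$ in $\C^{n+1}$ has an open book whose monodromy is both a fibered Dehn twist and a product of $k(k-1)^n$ right-handed Dehn twists. The proof rests on one observation. If the last variable of the polynomial is replaced by any non-increasing cutoff function of the radius, the resulting hypersurface is automatically symplectic. This puts the page, the Milnor fiber and the fibers of a Morsification into a single family with a common conical end.
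\end{abstract}

\maketitle

\section{Introduction}

By work of Thurston--Winkelnkemper \cite{TW} and Giroux \cite{G}, an exact symplectomorphism of a Liouville domain determines a contact manifold, so a relation between symplectomorphisms gives two descriptions of one contact manifold. On surfaces, the chain and star relations write the twists along the boundary as products of right-handed Dehn twists. Both sides have analogues in higher dimensions. Dehn twists are performed along Lagrangian spheres \cite{A,S2}. When the Reeb flow on the boundary is a circle action, the boundary twist becomes the \emph{fibered Dehn twist}, studied by Seidel \cite{S1} and by Biran and Giroux (see \cite{CDK}). Acu and Avdek \cite{AA} related the two for homogeneous singularities, and the purpose of this paper is to simplify the proof.

Throughout, $n,k\geq1$ and $f\in\C[z_0,\dots,z_n]$ is homogeneous of degree $k$ with no critical point outside the origin. We write $\beta=\frac12\sum(x_jdy_j-y_jdx_j)$, and $B^{2n+2}_\epsilon$ for the closed ball of radius $\epsilon$ in $\C^{n+1}$. We use unitary coordinates in which
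\begin{equation}\label{T}
\{z_n=0\}\ \text{ is transverse to }\ X=\{f=0\}\subset\CP^n .
\end{equation}
Such coordinates exist for every $f$ by Bertini's theorem. They are implicit in \cite{AA}, where $X\cap\{z_n=0\}$ is the smooth hypersurface under the binding. They are also needed: for $f=z_0z_1$ the slice $F$ below has at most one point, while the link has two components.

\begin{theorem}[Acu--Avdek {\cite{AA}}]\label{main}
Fix $\epsilon>0$, take $\delta>0$ small and then $\nu>0$ small, and equip
\[
W=\{f=\delta\}\cap B_\epsilon^{2n+2},\qquad F=W\cap\{z_n=\nu\}
\]
with the form $\beta$. Then $\partial W$ is of Boothby--Wang type and has a coherent open book $\OB(F,\Phi_\partial)$, where $\Phi_\partial$ is a right-handed fibered Dehn twist. Moreover, $\Phi_\partial$ is symplectically isotopic, relative to $\partial F$, to a product of $k(k-1)^n$ right-handed Dehn twists along Lagrangian spheres.
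\end{theorem}

The same argument gives, for every $f$, the refinement stated in \cite{AA} for $z_0^k+\dots+z_n^k$.

\begin{corollary}[Roots of fibered Dehn twists]\label{roots}
The product in Theorem \ref{main} can be taken to be the $k$-th power of a product of $(k-1)^n$ right-handed Dehn twists.
\end{corollary}

The proof in \cite{AA} compares two open books on $\partial W$, one from a Lefschetz fibration on $W$ and one from a theorem of Chiang, Ding and van Koert \cite[Theorem 6.3]{CDK}. It counts the twists by deforming $f$ to the Fermat polynomial. Two other routes to the relation are known. The first is the monodromy relation of a Lefschetz pencil, which goes back to Auroux and Gompf; see \cite[Lemma 2.18]{T} and \cite{O}. It requires a normal form near the base locus. The second, and the closest to ours, is Seidel's computation of the monodromy of a weighted homogeneous singularity \cite[Section 4c]{S1}, followed by a Morsification. There the Milnor fiber is cut off near its boundary, and remains symplectic because the smoothing is small. To reach Theorem \ref{main} by either route, one must still construct the open book, as is done by gluing in \cite{CDK}, and identify its page with the fiber.

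We handle all of this with the hypersurfaces
\[
\{z\in\C^n: P(z,\psi(|z|^2))=0\},
\]
where $P$ is homogeneous and $\psi\geq0$ is non-increasing. They are symplectic without any smallness assumption (Lemma \ref{radial}). The page of the link is exactly the case $P=f$, $\psi(x)=\sqrt{4-x}$. When $\psi$ has compact support, the hypersurfaces share a conical end on which the fibered twist is a rotation. Thus both the open book and the relation can be read off from explicit equations, with no estimates and no normal form near the divisor.

The use of the circle action in Lemma \ref{rotation} is Seidel's, Morsification is classical, and the description of the open book is due to Biran--Giroux and \cite{CDK}. The K\"ahler property in Lemma \ref{radial} is familiar from the identification of a ball with an affine chart of $\CP^n$. Our contribution is its use as a cutoff, and the resulting deformation \eqref{Ls} of the link. Apart from the theorems of Bertini, B\'ezout, Sard, Gray and Moser, we quote only the symplectic Picard--Lefschetz theorem.

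\medskip
\noindent\textbf{Plan of the Paper}
\begin{itemize}
\item Section \ref{prelim} fixes conventions and states the Picard--Lefschetz theorem.
\item Section \ref{books} recalls fibered Dehn twists and coherent open books.
\item Section \ref{proofs} proves Theorem \ref{main} and Corollary \ref{roots}.
\item Section \ref{surfaces} spells out the relation on surfaces.
\end{itemize}

\section{Preliminaries}\label{prelim}

Put $\omega=d\beta$ and define Hamiltonian vector fields by $\iota_{X_H}\omega=-dH$, so that $\frac12|z|^2$ generates the rotation $z\mapsto e^{i\theta}z$. A map $z\mapsto c(z)z$ with $c>0$ pulls $\beta$ back to $c^2\beta$, and
\begin{equation}\label{pullback}
(z,\theta)\longmapsto e^{i\theta}z\quad\text{pulls $\beta$ back to}\quad \beta+\tfrac12|z|^2d\theta .
\end{equation}
On a complex submanifold, the Liouville field of $\beta$ is the gradient of $\frac14|z|^2$. So a transverse intersection with a sphere about the origin is contact, and the Liouville field points outward along it.

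For a Liouville domain $V$, let $\Symp(V,\partial V)$ be the group of symplectomorphisms equal to the identity near $\partial V$. We write $\simeq$ for isotopy in this group. All twists are right-handed. In dimension zero a sphere is a pair of points, and its Dehn twist exchanges them.

\begin{theorem}[Picard--Lefschetz; {\cite{A}, \cite[Proposition 1.15]{S2}}]\label{PL}
Let $\pi:E\to\D$ be an exact Lefschetz fibration over a closed disk. That is, $E$ is a compact manifold with corners, carrying a $1$-form $\Theta$, such that:
\begin{enumerate}
\item $d\Theta$ is nondegenerate on $\ker d\pi$, and the regular fibers are Liouville domains;
\item near the boundaries of the fibers, $E$ is the product of $\D$ with a collar of one fiber, and $\Theta$ is pulled back from that collar;
\item $\pi$ has $\mu$ critical points, with distinct values in the interior of $\D$, and near each there is a complex structure for which $d\Theta$ is K\"ahler and $\pi$ is holomorphic with nondegenerate Hessian.
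\end{enumerate}
Then symplectic parallel transport counterclockwise around $\partial\D$ is isotopic, relative to the boundary, to a product of $\mu$ Dehn twists along Lagrangian spheres.
\end{theorem}

\section{Fibered Dehn Twists and Open Books}\label{books}

\subsection{Fibered Dehn Twists}
A contact manifold is of \emph{Boothby--Wang type} if it has a contact form $\alpha$ whose Reeb flow is a free circle action. Suppose that the boundary of a Liouville domain $V$ has such a form. The completion $\widehat V$ contains the symplectization $(\partial V\times(0,\infty),x\alpha)$, and the interior of $V$ contains the part $x\leq x_0$ for some $x_0>0$.

\begin{definition}
A \emph{fibered Dehn twist} of $V$ is the map $(y,x)\mapsto(e^{2\pi i\sigma(x)}\cdot y,\,x)$, extended by the identity, where $\sigma(x)=1$ for small $x$ and $\sigma(x)=0$ for $x\geq x_0$.
\end{definition}

Linear interpolation shows that the isotopy class does not depend on $\sigma$. If $\partial V$ is empty, the twist is the identity. The following standard fact lets us replace $F$ by a more convenient model.

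\begin{lemma}\label{deform}
Let $V_s$, $s\in[0,1]$, be a smooth family of Liouville domains, and let $\tau_0$ be a fibered twist of $V_0$. Then $\tau_0$ extends to a smooth family of fibered twists $\tau_s$ of $V_s$. If $\tau_0\simeq(D_1\circ\dots\circ D_\mu)^k$ for Dehn twists $D_j$, then $\tau_1$ satisfies a relation of the same form.
\end{lemma}

\begin{proof}
Moser's argument gives a smooth family of exact symplectomorphisms $\widehat V_0\to\widehat V_s$ that preserve the Liouville forms outside a compact set \cite[Proposition 11.8]{CE}. They carry the Boothby--Wang form to $\partial V_s$, which defines $\tau_s$. Extend the relation to $\widehat V_0$, slide $\tau_0$ outward until its support misses that compact set, and transfer the relation to $\widehat V_1$. Then conjugate by the backward Liouville flow until all supports lie in the interior of $V_1$. This flow only rescales the symplectic form, so it preserves both kinds of twist, as well as symplectic isotopies.
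\end{proof}

\subsection{Open Books}
A contact form is \emph{adapted} to an open book if its differential is a positive symplectic form on the pages and it is a positive contact form on the binding. The contact manifold $\OB(V,\Phi)$ of \cite{TW,G} comes with an adapted form $\alpha$, described as follows (see \cite[Section 2.3]{CDK}). The binding $B$ has a neighborhood $B\times\D$ on which
\[
\alpha=h_1(r)\,\alpha_B+h_2(r)\,d\theta ,
\]
where $\alpha_B$ is a contact form on $B$, $\theta$ is the open book fibration, and $h_2$ is constant near $\partial\D$. Outside this neighborhood, the page with the restriction of $\alpha$ is $V$, and the first return map of the Reeb flow is $\Phi$.

As usual, an open book with an adapted form is said to be $\OB(V,\Phi)$ if it is joined to this model by a smooth family of open books with adapted forms. By Gray's theorem, the contact manifold does not change along such a family. In particular, $\OB(V_0,\tau_0)=\OB(V_1,\tau_1)$ in Lemma \ref{deform}.

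\begin{definition}[\cite{AA,CDK}]
An open book on a Boothby--Wang bundle over $X$ is \emph{coherent} if the Boothby--Wang form is adapted to it, its monodromy is a fibered twist, and its binding is the preimage of an \emph{adapted Donaldson hypersurface}. The latter is a symplectic hypersurface, Poincar\'e dual to the integral symplectic class, such that $X$ is the union of a standard symplectic disk bundle over it and a Weinstein domain.
\end{definition}

\section{Proofs of Theorem \ref{main} and Corollary \ref{roots}}\label{proofs}

Write $z=(z_0,\dots,z_{n-1})$, $w=z_n$ and $g(z)=f(z,0)$. Condition \eqref{T} says that $dg\neq0$ on $\C^n\setminus\{0\}$. Consider the complex affine space of homogeneous polynomials $P(z,w)$ of degree $k$ with $P(z,0)=g(z)$. Let $\U$ consist of those with no critical point outside the origin. By \eqref{T} and Euler's identity, $P\in\U$ if and only if $0$ is a regular value of $P(\cdot,1)$. The set $\U$ contains $f$, and it contains $g-tw^k$ for $t\neq0$. It is the complement of a proper algebraic subset, the discriminant, so it is connected.

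\subsection{The Radial Cutoff}

\begin{lemma}\label{radial}
Let $\psi:[0,b)\to[0,\infty)$ be smooth and non-increasing, with $\psi(0)>0$. Let $P$ be homogeneous of degree $k$ with $P(z,0)=g(z)$, and put $G(z)=P(z,\psi(|z|^2))$ for $|z|^2<b$.
\begin{enumerate}
\item Where $\psi>0$, the map $z\mapsto u=z/\psi(|z|^2)$ is a diffeomorphism onto its image, $\omega$ is K\"ahler for the complex structure given by $u$, and $G=\psi^kP(u,1)$.
\item Where $\psi=0$, we have $G=g$ and $dG=dg\neq0$.
\end{enumerate}
In particular, if $P\in\U$, then $0$ is a regular value of $G$ and $G^{-1}(0)$ is a symplectic submanifold.
\end{lemma}

\begin{proof}
(1) The map preserves rays, and $r\mapsto r/\psi(r^2)$ has positive derivative, so it is a diffeomorphism. At $z\neq0$ its differential preserves the splitting $\C z\oplus(\C z)^\perp$. It preserves orientation on the first summand and is multiplication by $1/\psi$ on the second. So, in the coordinates $u$, the form $\omega$ is a positive combination of the standard forms of the two summands. At $z=0$ the differential is a positive scalar. Thus $\omega$ is a closed positive $(1,1)$-form. The formula for $G$ follows from homogeneity.

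(2) A zero of $\psi$ is an interior minimum, so $\psi'$ vanishes there too, and $z\neq0$.

For $P\in\U$, each tangent space of $G^{-1}(0)$ is therefore a complex hyperplane for a complex structure compatible with $\omega$.
\end{proof}

Fix a smooth non-increasing function $\chi:[0,\infty)\to[0,1]$ that is positive exactly on $[0,1)$. For $P\in\U$, set
\[
V_P=\{z\in\C^n:\ |z|\leq2,\ P(z,\chi(|z|^2))=0\}.
\]
These manifolds form a smooth family of Liouville domains with the form $\beta$. On $1\leq|z|\leq2$ they all coincide with the cone $\{g=0\}$, where the Reeb flow is rotation. Hence one formula defines a fibered twist on all of them:
\begin{equation}\label{tau}
\tau(z)=e^{2\pi i\sigma(|z|^2)}z,\qquad \sigma=1\text{ near }[0,1],\quad\sigma=0\text{ near }4 .
\end{equation}

For a path $P_\theta$ in $\U$, the kernel of $\omega$ on $\{(z,\theta):z\in V_{P_\theta}\}$ is spanned by a unique vector field on which $d\theta=1$. Its flow is symplectic parallel transport. This is the identity on $|z|\geq1$, so it commutes with $\tau$. It depends smoothly on the path. Freely homotopic loops therefore have isotopic monodromies, once their base fibers are identified by parallel transport.

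\subsection{Lefschetz Fibration Construction}

\begin{lemma}[cf.\ {\cite[Section 4c]{S1}}]\label{rotation}
For $P\in\U$, the monodromy of the loop $P_\theta(z,w)=P(z,e^{i\theta}w)$, $0\leq\theta\leq2\pi$, is isotopic to $\tau$.
\end{lemma}

\begin{proof}
Let $H=\frac12|z|^2$, regarded as a function on $V_P$. By homogeneity, $V_{P_\theta}=e^{i\theta}V_P$. In this trivialization $\omega$ becomes $\omega+dH\wedge d\theta$ by \eqref{pullback}, and its kernel is spanned by $\partial_\theta-X_H$. So the monodromy is the time $-2\pi$ flow of $H$.

Choose a smooth function $h$ that is constant on $[0,1]$ and satisfies $h(x)=x$ near $2$. The Hamiltonians $(1-s)H+s\,h(H)$ equal $H$ near $\partial V_P$, where $H$ generates the rotation. Their time $-2\pi$ flows thus form a path in $\Symp(V_P,\partial V_P)$. At $s=1$ we obtain $z\mapsto e^{2\pi i(1-h'(H))}z$, which is \eqref{tau}.
\end{proof}

\begin{proposition}\label{relation}
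For every $P\in\U$ there are $\mu=(k-1)^n$ Dehn twists $D_j$ along Lagrangian spheres in $V_P$ such that $\tau\simeq(D_1\circ\dots\circ D_\mu)^k$.
\end{proposition}

\begin{proof}
For $a\in\C^n$ let $q_a(u)=g(u)-\sum a_ju_j$. If $k=1$, take $a=0$; then $q_a$ has no critical points. If $k\geq2$, the components of $\nabla g$ are homogeneous of degree $k-1$ and vanish simultaneously only at $0$. By the theorems of Sard and B\'ezout, for generic $a$ the function $q_a$ has exactly $\mu$ critical points $p_i(a)$, all nondegenerate. As a function of $a$, the critical value $q_a(p_i(a))$ has gradient $-p_i(a)$. These gradients are distinct, so we may also assume that the critical values are distinct.

Choose $R$ larger than the moduli of the critical values, and put
\begin{gather*}
P_{a,t}(z,w)=g(z)-w^{k-1}\textstyle\sum a_jz_j-tw^k,\\
E=\{(z,t):\ |z|\leq2,\ |t|\leq R,\ P_{a,t}(z,\chi(|z|^2))=0\}.
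\end{gather*}
Give $E$ the form $\beta$ pulled back from $\C^n$, and project it to $t$. On $|z|<1$, Lemma \ref{radial}(1) identifies the projection with the holomorphic Morse function $t=q_a(u)$, and $\omega$ with a K\"ahler form. On $|z|\geq1$, the space $E$ is the product of the cone with the disk, and Lemma \ref{radial}(2) shows that the projection is a submersion there, with symplectic fibers. So Theorem \ref{PL} applies: the monodromy of the loop $\theta\mapsto P_{a,Re^{i\theta}}$ is isotopic to a product of $\mu$ Dehn twists.

Now scale $a$ to $0$. By homogeneity the critical values shrink to $0$, so the loop stays in $\U$. It ends as $\theta\mapsto g-Re^{i\theta}w^k$. The $k$-fold iterate of this loop is the loop of Lemma \ref{rotation} for $P=g-Rw^k$, which proves the relation for that $P$. Since $\U$ is connected, parallel transport carries the relation to every $V_P$.
\end{proof}

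\subsection{Boothby--Wang Construction}
Let $S\subset\C^{n+1}$ be the sphere of radius $2$, and put
\[
L=\{f=0\}\cap S,\qquad B=L\cap\{w=0\}.
\]
The Reeb flow of $\beta$ on $L$ is the Hopf action, up to a constant change of speed. So $L\to X$ is a Boothby--Wang bundle.

\begin{proposition}\label{openbook}
The form $\beta$ is adapted to $(B,\arg w)$, and this open book on $L$ is $\OB(V_f,\tau)$.
\end{proposition}

\begin{proof}
We first deform the link so that its page becomes $V_f$. For $s\in[0,1]$ let
\begin{equation}\label{Ls}
L_s=\Bigl\{(z,w)\in S:\ f\Bigl(z,\ (1-s)w+s\chi(|z|^2)\frac{w}{|w|}\Bigr)=0\Bigr\}.
\end{equation}
The term containing $\chi$ vanishes for $|z|\geq1$, and in particular near $w=0$, so the equation is smooth. Each $L_s$ is invariant under the Hopf action, and $L_0=L$.

Near $B$, the set $L_s$ is the link of the complex cone $f(z,(1-s)w)=0$. Since $dg\neq0$, it is smooth and contact there, and $w=0$ cuts out the contact submanifold $B$ transversely. The rest of $L_s$ is swept out by rotating the page $\{w>0\}$. Projection to $z$ preserves $\beta$ on this page and identifies it with
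\[
\{|z|<2:\ f(z,\psi_s(|z|^2))=0\},\qquad \psi_s(x)=(1-s)\sqrt{4-x}+s\chi(x).
\]
By Lemma \ref{radial}, the page is cut out transversely and is symplectic. By \eqref{pullback}, the form on $L_s\setminus B$ is $\beta|_{\text{page}}+2\,d\theta$, which is therefore contact.

For $s=1$ the page is the interior of $V_f$. Let $x=|z|^2$ and $\theta=\arg w$, and let $\beta_B$ be the pullback of $\beta$ from the link of $g$ in the unit sphere, which we identify with $B$. The part $x\geq1$ of $L_1$ is the product $B\times\{|w|^2\leq3\}$, and there
\[
\beta=x\,\beta_B+\tfrac12(4-x)\,d\theta .
\]
In particular $\beta$ is positive on the binding for $s=1$, and hence for all $s$. So $(L_s,\beta)$ is a smooth family of open books with adapted forms.

It remains to read off the monodromy on $L_1$. Choose a smooth non-increasing function $K>0$ on $[0,4]$, with $K=1$ on $[0,2]$, with $K(x)=\frac34(4-x)$ near $3$, and constant near $4$. Put $\alpha=\beta/K(x)$. On $x\geq1$,
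\[
\alpha=h_1\beta_B+h_2\,d\theta,\qquad h_1=\frac{x}{K},\quad h_2=\frac{4-x}{2K}.
\]
Since $h_1'>0$, the form $\alpha$ is adapted. The same holds with $K$ replaced by $1-s+sK$, so $\alpha$ is joined to $\beta$ through adapted forms.

As $h_2$ is constant near $x=3$, the region $x\geq3$ is a model neighborhood of the binding. The map $z\mapsto z/\sqrt K$ identifies the part $x\leq3$ of the page, carrying $\alpha$, with $(V_f,\beta)$. On $x\leq2$ the Reeb flow of $\alpha$ is the Hopf action, whose return map is the identity. On $1\leq x\leq3$, let $Z$ generate the rotation of $z$, so that $\beta_B(Z)=\frac12$. The Reeb field of $\alpha$ is then a positive multiple of
\[
\partial_\theta+\sigma(x)Z,\qquad \sigma=-2h_2'/h_1' .
\]
Here $\sigma=1$ on $[1,2]$ and $\sigma=0$ near $3$. The return map $z\mapsto e^{2\pi i\sigma(x)}z$ is therefore the fibered twist $\tau$.
\end{proof}

\subsection{Comparison with $W$ and $F$}
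A dilation multiplies $\beta$ by a constant, so we may assume $\epsilon=2$. Take $\delta$ so small that, for $0\leq t\leq\delta$, the hypersurfaces $\{f=t\}\subset\C^{n+1}$ and $\{g=t\}\subset\C^n$ are transverse to the spheres of radius $2$. By Gray's theorem, $\partial W$ is contactomorphic to $L$, so it is of Boothby--Wang type.

For small $\nu$, letting $\nu$ tend to $0$ deforms $F$ through Liouville domains to the member $F_0$ of the family
\[
F_s=\bigl\{|z|\leq2:\ g(z)=\delta\,\bigl(1-s+s\chi(|z|^2)\bigr)^k\bigr\},\qquad s\in[0,1].
\]
Each $F_s$ is symplectic by Lemma \ref{radial}. Near its boundary it is the complex hypersurface $g=(1-s)^k\delta$, so it is a Liouville domain. Finally $F_1=V_{g-\delta w^k}$, and a path in $\U$ joins this to $V_f$.

Apply Lemma \ref{deform} to the resulting deformation from $V_f$ to $F$. It turns $\tau$ into a fibered twist $\Phi_\partial$ of $F$. Propositions \ref{openbook} and \ref{relation} become
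\[
\partial W\cong\OB(F,\Phi_\partial),\qquad \Phi_\partial\simeq(D_1\circ\dots\circ D_{(k-1)^n})^k .
\]

For coherence, only the condition on the binding is left. The binding is the preimage of the smooth hyperplane section $\Sigma=X\cap\{w=0\}$, which is dual to the Fubini--Study class. The quotients $L_s/S^1\subset\CP^n$ form a family of symplectic submanifolds containing $\Sigma$, so Moser's theorem identifies $(X,\Sigma)$ with $(L_1/S^1,\Sigma)$. By the formula for $\beta$ on $L_1$, this last manifold is the union of a standard disk bundle over $\Sigma$ and a copy of $V_f$ with shortened collar. The latter is Weinstein, being a deformation of the Stein domain $F$. So $\Sigma$ is adapted. This proves Theorem \ref{main} and Corollary \ref{roots}.\qed

\section{The case $n=2$}\label{surfaces}

When $n=2$, the page is a smooth plane curve of degree $k$ with $k$ disks removed. It has genus $\frac12(k-1)(k-2)$ and boundary circles $b_1,\dots,b_k$. The fibered twist is the product of the Dehn twists parallel to these circles, so Corollary \ref{roots} reads
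\[
(D_1\circ\dots\circ D_{(k-1)^2})^k=D_{b_1}\circ\dots\circ D_{b_k}.
\]
For $k=2$ this expresses the two boundary twists of an annulus as the square of the twist along its core. For $k=3$ it is a relation on the torus with three boundary components. Acu and Avdek \cite[Section 5]{AA} determine the four curves for the Fermat cubic, and from them obtain the star relation and the chain relation on the torus with two boundary components.

\end{document}
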